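\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\du}{{\rm d}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\z}{{\mathfrak z}}

\title{Minimality of Orbit Closures of Distal Actions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shah's theorem that an action of a compactly
generated locally compact abelian group on a locally compact group, by
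automorphisms, is distal if and only if all its orbit closures are minimal.
Besides basic Lie theory, the proof uses only the approximation of locally
compact groups by Lie groups and the existence of idempotents in compact
semigroups. We also show by an example that compact generation cannot be
dropped.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a locally compact Hausdorff group with identity $e$, and
an action of a topological group $\Ga$ on $G$ means a jointly continuous
action by automorphisms. The action is {\it distal} if two points
$a,b\in G$ must be equal whenever $\{\ga_d(a)\}$ and $\{\ga_d(b)\}$ have a
common limit in $G$ for some net $\{\ga_d\}$ in $\Ga$. Equivalently, $e$ is
the only point whose orbit closure contains $e$. The action has [MOC]
({\it minimal orbit closures}) if $y\in\ol{\Ga(x)}$ implies
$x\in\ol{\Ga(y)}$, for all $x,y\in G$. Taking $y=e$, one sees that [MOC]
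implies distality.

The converse holds when $G$ is compact, by Ellis \cite{El}, and when $G$ is
a connected Lie group, by Abels \cite{Ab1,Ab2}. For totally disconnected $G$
and compactly generated $\Ga$ it follows from the work of Reid
\cite{Re1,Re2}, and for $\Ga=\mathbb Z$ there is a related criterion in
terms of contraction groups (cf.\ Raja--Shah \cite{RS2}). Our aim is to
give a simple proof of the following result, in which $G$ is arbitrary.

\begin{theorem}[Shah \cite{Sh}, Theorem 1.1]\label{main}
An action of a compactly generated locally compact abelian group $\Ga$ on a
locally compact group $G$ is distal if and only if it has {\rm [MOC]}.
\end{theorem}

The proof in \cite{Sh} has three main components. First, [MOC] is lifted
from $G/K$ to $G$, for a compact invariant subgroup $K$. This uses Zorn's
lemma, Berend's criterion for ergodicity \cite{Be}, and successive reductions
through finite, semisimple and toral quotients. Secondly, the action on
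$G/G^0$ is shown to be equicontinuous, using theorems of Raja--Shah
\cite{RS1} and Jaworski--Raja \cite{JR}. Thirdly, connected Lie groups are
treated by means of almost algebraic automorphism groups (Dani \cite{Da})
and the closedness of unipotent orbits (Abels \cite{Ab2}).

None of these results is needed here. A single idempotent does the lifting
(Lemma \ref{idem}). One invariant open subgroup then suffices, and it is
obtained from a decreasing sequence of compact sets (Proposition
\ref{open}). The Lie case becomes linear algebra (Proposition \ref{lie}).
Apart from basic Lie theory, we quote only two classical facts. Neither
concerns group actions.

\begin{itemize}
\item[(A)] {\it Every locally compact group has an open subgroup $H$, with a
compact normal subgroup $K$, such that $H/K$ is a connected Lie group whose
only compact normal subgroup is trivial.} This is the Gleason--Yamabe
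theorem (cf.\ \cite{MZ}, Chapter IV), combined with the existence of a
largest compact normal subgroup in a connected Lie group (cf.\ \cite{Iw}).

\item[(B)] {\it A nonempty compact Hausdorff semigroup in which all the maps
$p\mapsto pq$ are continuous contains an idempotent.} This is the
Ellis--Numakura lemma (cf.\ \cite{El}).
\end{itemize}

Several of the ideas come from earlier work. The plan of the final argument
is Shah's: given $\ga_d(x)\to y$, restrict to a subgroup on which the net
$\{\ga_d\}$ is under control, and invert the net on the Lie part. The use of
idempotents in the enveloping semigroup is due to Ellis, and the first
assertion of Lemma \ref{idem} is known (cf.\ \cite{RS1}, Theorem 3.1, and
\cite{Re1}, Lemma 3.4). Step 2 of Proposition \ref{open} is Reid's argument
for zero-dimensional spaces (\cite{Re1}, Lemma 2.5), which has antecedents
in \cite{AGW} and \cite{CM}. We observe that it can be run in $G$ itself, so
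that the action on $G/G^0$ need not be studied. Proposition \ref{lie} is a
variant of Remark 3.2 of \cite{Sh}, with a different proof.

Section 2 deals with invariant subgroups and does not require $\Ga$ to be
abelian. Section 3 contains the Lie case, the proof of Theorem \ref{main},
and the example.

\section{Orbits and Invariant Subgroups}

We begin with a lemma which allows us to ignore errors lying in a compact
invariant subgroup.

\begin{lemma}\label{idem}
Suppose that a group $\Ga$ acts distally on $G$. Let $K$ be a compact
$\Ga$-invariant subgroup and let $x\in G$.
\begin{enumerate}
\item[\rm (1)] If $\ol{\Ga(x)}$ meets $K$, then $x\in K$.
\item[\rm (2)] If $y\in\ol{\Ga(x)}$ and $\ol{\Ga(y)}$ meets $xK$, then
$x\in\ol{\Ga(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ga$ act on the one-point compactification $X=G\cup\{\infty\}$, fixing
$\infty$, and let $E$ be the closure of its image in $X^X$. Then $E$ is a
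compact semigroup under composition, the maps $p\mapsto pq$ are continuous,
and $\{p(x)\mid p\in E\}$ is the closure of $\Ga(x)$ in $X$. Passing to
limits, we see that each $p\in E$ maps $K$ into $K$, and that
$p(xk)=p(x)p(k)$ if $k\in K$ and $p(x)\neq\infty$.

Put $A=K$ in case (1), and $A=xK\cap\ol{\Ga(y)}$ in case (2). In both cases
$A$ is compact and meets $\ol{\Ga(x)}$, so
\[
F=\{p\in E\mid p(x)\in A\}
\]
is nonempty and closed. We check that $pq\in F$ for $p,q\in F$. In case (1)
this holds because $p(K)\subset K$. In case (2), write $q(x)=xk$ with
$k\in K$. Then $pq(x)=p(x)p(k)\in xK$. This point of $G$ is a limit of
points $\ga(q(x))\in\ol{\Ga(y)}$, so it also lies in $\ol{\Ga(y)}$.

By (B), $F$ contains an idempotent $u$. It maps the two points $x$ and
$u(x)$ of $G$ to the same point $u(x)$ of $G$. By distality,
$x=u(x)\in A$.
\end{proof}

Next we show that the subgroups in (A) can be chosen to be invariant.

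\begin{proposition}\label{open}
Suppose that a compactly generated group $\Ga$ acts distally on $G$. Then
there are $\Ga$-invariant subgroups $H$ and $K$ as in {\rm (A)}, and the
induced action on $H/K$ is distal.
\end{proposition}

\begin{proof}
{\bf Step 1} Start with any pair $(H,K)$ as in (A). If $U$ is an open
subgroup of $H$, then its image in the connected group $H/K$ is an open
subgroup, and hence is all of $H/K$. Thus $H=UK$ and
$U/(U\cap K)\cong H/K$. In particular, $U\cap K$ is the largest compact
normal subgroup of $U$. For $\ga\in\Ga$, apply this to $U=H\cap\ga(H)$ and
to each of the pairs $(H,K)$ and $(\ga(H),\ga(K))$. We get
\begin{equation}\label{agree}
K\cap\ga(H)=\ga(K)\cap H .
\end{equation}

\medskip
\noindent{\bf Step 2} Let $S$ be a compact symmetric generating set of $\Ga$
containing the identity. For $n\geq1$, put
\[
H_n=\bigcap_{\ga\in S^n}\ga(H),\qquad
K_n=\bigcap_{\ga\in S^n}\ga(K),\qquad
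A_n=\bigcup_{\ga\in S^n}\ga(K_n).
\]
Since $S^n$ is compact and the action is jointly continuous, the subgroup
$H_n=\{g\mid S^n(g)\subset H\}$ is open and the set $A_n\subset K$ is
compact. By \eqref{agree}, $K_n=K\cap H_n$. Also $S(K_{n+1})\subset K_n$, so
$A_{n+1}\subset A_n$.

If $g\in\bigcap_nA_n$, then $\Ga(g)$ meets every $K_n$. By compactness,
$\ol{\Ga(g)}$ meets the compact invariant subgroup $K_\infty=\bigcap_nK_n$,
and Lemma \ref{idem}(1) gives $g\in K_\infty\subset H_1$. So the decreasing
compact sets $A_n$ have their intersection inside the open set $H_1$.
Therefore $A_n\subset H_1$ for some $n$, which means that
$K_n\subset H_{n+1}$.

\medskip
\noindent{\bf Step 3} Fix this $n$. By Step 1, $H=H_{n+1}K$. Intersecting
with $H_n$ gives $H_n=H_{n+1}K_n=H_{n+1}$. Hence
$S(H_n)=S(H_{n+1})\subset H_n$, and $H_n$ is $\Ga$-invariant. So is its
largest compact normal subgroup $K_n$. As $H_n/K_n\cong H/K$, we may replace
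$(H,K)$ by $(H_n,K_n)$.

Finally, if $h\in H$ and $\ga_d(h)K\to K$ in $H/K$, then $\{\ga_d(h)\}$ has
a cluster point in $K$, because $K$ is compact. By Lemma \ref{idem}(1),
$h\in K$. Thus the action on $H/K$ is distal.
\end{proof}

\section{From Distality to [MOC]}

The last ingredient concerns nets of automorphisms of a Lie group.

\begin{proposition}\label{lie}
Let $N$ be a connected Lie group whose only compact normal subgroup is
trivial, and suppose that a group $\Ga$ acts distally on $N$. Let
$\{\ga_d\}$ be a net in $\Ga$ such that $\{\ga_d(g)\}$ converges for every
$g$ in a dense subset $D$ of $N$. Then $\ga_d^{-1}(h_d)\to e$ whenever
$h_d\to e$ in $N$.
\end{proposition}

\begin{proof}
Let $\n$ be the Lie algebra of $N$ and put $T_d=\du\ga_d\in GL(\n)$. We
show that $\{T_d\}$ converges to an invertible map.

\medskip
\noindent{\bf Step 1} The maps $B\in\End(\n)$ for which $\{T_dBT_d^{-1}\}$
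converges form a linear subspace of $\End(\n)$, which is closed since the
dimension is finite. As $T_d\Ad(g)T_d^{-1}=\Ad(\ga_d(g))$, this subspace
contains $\Ad(D)$. Hence it contains $\Ad(N)$ and, by differentiation,
$\ad(\n)$. Thus $\ad(T_dX)=T_d\ad(X)T_d^{-1}$ converges for every $X\in\n$.

\medskip
\noindent{\bf Step 2} Let $\z=\ker\ad$ be the centre of $\n$, and fix a
linear complement $\mathfrak v$ of $\z$. The identity component $Z^0$ of the
centre of $N$ is closed and contains no nontrivial torus. So it is a vector
group, and $\exp:\z\to Z^0$ is a homeomorphism.

Let $X\in\n$ be such that $\exp X\in D$, and write $T_dX=V_d+W_d$ with
$V_d\in\mathfrak v$ and $W_d\in\z$. Since $\ad$ is injective on
$\mathfrak v$, Step 1 shows that $\{V_d\}$ converges. Since $W_d$ is central,
\[
\exp W_d=\exp(-V_d)\,\ga_d(\exp X).
\]
The right side converges, and hence so does $\{W_d\}$. Thus $\{T_dX\}$
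converges. Such vectors $X$ are dense in a neighbourhood of $0$, so they
span $\n$. Therefore $T_d\to T$ for some $T\in\End(\n)$.

\medskip
\noindent{\bf Step 3} If $TX=0$, then $\ga_d(\exp tX)=\exp(tT_dX)\to e$ for
every real $t$. By distality, $\exp tX=e$ for all $t$, so $X=0$. Hence $T$
is invertible and $T_d^{-1}\to T^{-1}$. Now if $h_d\to e$, then eventually
$h_d=\exp X_d$ with $X_d\to0$, and
$\ga_d^{-1}(h_d)=\exp(T_d^{-1}X_d)\to e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in the introduction that [MOC] implies distality. Suppose that the
action is distal, and let $\ga_d(x)\to y$ in $G$. We have to show that
$x\in\ol{\Ga(y)}$. The set
\[
M=\{g\in G\mid \{\ga_d(g)\}\mbox{ converges in }G\}
\]
is a subgroup containing $x$, and it is $\Ga$-invariant because $\Ga$ is
abelian. So $\ol M$ is a closed invariant subgroup containing $x$ and $y$.
Replacing $G$ by $\ol M$, we may assume that $M$ is dense in $G$.

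Take $H$ and $K$ from Proposition \ref{open}. As $H$ is open, $M\cap H$ is
dense in $H$. Its image in $N=H/K$ is therefore a dense set on which
$\{\ga_d\}$ converges pointwise. The elements $h_d=\ga_d(x)^{-1}y$ tend to
$e$, so they eventually lie in $H$, and Proposition \ref{lie} gives
$\ga_d^{-1}(h_d)K\to K$ in $N$. Since $K$ is compact, $\{\ga_d^{-1}(h_d)\}$
has a cluster point $k\in K$. But
\[
\ga_d^{-1}(y)=x\,\ga_d^{-1}(h_d),
\]
and hence $xk\in\ol{\Ga(y)}$. By Lemma \ref{idem}(2), $x\in\ol{\Ga(y)}$.
\end{proof}

\begin{remark}
Commutativity of $\Ga$ was used only to make $M$ invariant, and compact
generation only in Proposition \ref{open}. Local compactness of $\Ga$ was
not used.
\end{remark}

We end by showing that Theorem \ref{main} fails for countable abelian groups
in general.

\begin{example}
Let $V$ be the vector space over $\F_2$ with basis
$\{v_{a,b}\mid a,b\in\F_2\}$, and let $W$ be the span of $v_{0,0}$,
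$v_{1,0}$ and $v_{1,1}$. Let $G$ be the group of sequences in $V$ all but
finitely many of whose terms lie in $W$, topologised so that the product
$W^{\N}$ is a compact open subgroup. The discrete group
$\Ga=\bigoplus_{\N}\F_2$ acts on $G$: the element $\ga=(\epsilon_n)$ acts on
the $n$-th coordinate by the linear map
\[
v_{a,b}\mapsto v_{a+\epsilon_n,\,b+\epsilon_{n+1}} .
\]
Each $\ga$ changes only finitely many coordinates, so it is an automorphism
of $G$. The action is distal, since the coordinates are continuous and a
nonzero coordinate stays nonzero along an orbit.

Let $x$ and $y$ be the constant sequences with values $v_{0,0}$ and
$v_{1,1}$ respectively. If $\ga_m$ has its first $m$ entries equal to $1$
and the rest equal to $0$, then
\[
\ga_m(x)=(v_{1,1},\ldots,v_{1,1},v_{1,0},v_{0,0},v_{0,0},\ldots)\in W^{\N},
\]
and $\ga_m(x)\to y$. On the other hand, if $\ga\neq0$ and $m$ is the last
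index with $\epsilon_m=1$, then the $m$-th coordinate of $\ga(y)$ is
$v_{0,1}\notin W$. So $\Ga(y)$ misses the neighbourhood
$W^{\N}\setminus\{y\}$ of $x$, and the action does not have [MOC].
\end{example}

\end{document}
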